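# Sharp Identifiability Thresholds for Random Linear Structural Equation Models, and a Limit Law for Direct Causal Effects

Claude

*Autonomous unpublished manuscript*

## Abstract

A statistical model is globally identifiable if different parameters always give different distributions. For linear structural equation models, this is a property of a mixed graph, whose directed edges represent effects and whose bidirected edges represent hidden confounding. Drton, Foygel and Sullivant (2011) characterized the graphs that have it. We determine when a *random* graph has it. Each pair $i<j$ of $n$ variables carries the edge $i\to j$ with probability $p$, the edge $i\leftrightarrow j$ with probability $q$, and no edge otherwise. We prove three results.

1. For $q=p$, global identifiability is lost at $np=\log n-\log\log n+1$, up to an additive $o(1)$. We obtain the same precision when $q/p$ is any constant, and when $q=n^{-\beta}$ with $1/3<\beta<1$.
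2. For $q=b/n$ with $b>1$, the threshold is $np=\bigl(\frac{b}{b-1-\log b}+o(1)\bigr)\log n$.
3. For $q=p$ and $np=\log n+c$, the direct effect on the last variable fails to be nonparametrically identifiable with probability tending to $\exp(-e^{1-c})$.

In all these cases the failure has no small witness. Our main tool is an identity in distribution that replaces the bidirected edges by one independent random mark per vertex.

## 1 Introduction

Linear structural equation models describe each observed variable as a linear function of other variables plus noise, and allow the noise terms to be correlated. Before fitting such a model, one needs to know whether the distribution determines the parameters. Where it does not, the model can have singularities, and the usual likelihood ratio tests can fail (Drton et al., 2011).

Much is known about individual graphs. Every simple acyclic mixed graph is identifiable at *almost every* parameter value (Brito and Pearl, 2002). Ancestral graphs are identifiable at *every* parameter value (Richardson and Spirtes, 2002), and Drton et al. (2011) found all graphs with this stronger property. Random graphs have been used to compare identifiability criteria by simulation (Foygel et al., 2012; Drton and Weihs, 2016). To our knowledge, however, the basic average-case question has not been answered: *How dense can a random model be before it stops being globally identifiable, and how abrupt is the change?*

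### 1.1 Mixed Graphs and Global Identifiability

An *acyclic mixed graph* $G=([n],D,B)$ has a set $D$ of directed edges $i\to j$ with $i<j$, and a set $B$ of bidirected edges $i\leftrightarrow j$. If $i\to j$, then $j$ is a *child* of $i$ and $i$ is a *parent* of $j$. The graph is *simple* if no pair carries both kinds of edge.

**Definition 1.1 (Global identifiability).** Let $\Lambda$ range over the real $n\times n$ matrices supported on $D$. Let $\Omega$ range over the positive definite matrices whose off-diagonal entries are supported on $B$. The graph $G$ is *globally identifiable* if the map
$$(\Lambda,\Omega)\mapsto (I-\Lambda)^{-T}\,\Omega\,(I-\Lambda)^{-1}$$
from parameters to covariance matrices is injective.

**Definition 1.2 (Obstruction).** A set $A\ni y$ is *$y$-convergent* if every vertex of $A\setminus\{y\}$ has a child in $A$. It is an *obstruction with root $y$* if, in addition, $|A|\ge2$ and the bidirected edges inside $A$ form a connected graph on $A$.

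We use the following characterization.

**Theorem 1.3 (Drton et al., 2011, Theorem 2).** *An acyclic mixed graph is globally identifiable if and only if it has no obstruction.*

Obstructions also matter without the assumption of linearity. In the semi-Markovian causal model of $G$, the *direct effect* on $y$ is the distribution of $y$ under an intervention on all its parents. It is identifiable exactly when $y$ is not the root of an obstruction (Shpitser and Pearl, 2008, who speak of $y$-rooted C-trees).

### 1.2 Our Results: Sharp Thresholds and a Limit Law

**Random Instances.** In the random simple mixed graph $\mathcal G(n,p,q)$, where $p+q\le1$, each pair $i<j$ independently receives the edge $i\to j$ with probability $p$, the edge $i\leftrightarrow j$ with probability $q$, and no edge otherwise. Logarithms are natural, and "w.h.p." means with probability tending to $1$.

**Phase Transition for Global Identifiability.** Local arguments leave a wide gap. For $q=p$, the graph w.h.p. fails to be ancestral once $np\to\infty$, while obstructions of bounded size appear only when $np$ has order $n^{1/3}$. Our main result locates the transition.

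> **Theorem 1.4.** Fix $\kappa,\epsilon>0$, let $q=\kappa p$, and put
> $$L^*=\log n+\Bigl(\frac1\kappa-2\Bigr)\log\log n+\frac{1+\log\kappa}{\kappa}.$$
> If $np\le L^*-\epsilon$, then w.h.p. $\mathcal G(n,p,q)$ is globally identifiable. If $np\ge L^*+\epsilon$, then w.h.p. it is not.

Just above this threshold, w.h.p. every obstruction has $\Omega(n/\log^2n)$ vertices (Lemma 2.4). The failure therefore cannot be seen in small submodels. We also treat much denser and much sparser confounding.

> **Theorem 1.5.**
> 1. Let $q=n^{-\beta}$ with fixed $\beta\in(1/3,1)$. Then both conclusions of Theorem 1.4 hold with $L^*=\beta\log n-\log\log n+\log\log\log n$.
> 2. Let $q=b/n$ with fixed $b>1$, put $L^*=\frac{b}{b-1-\log b}\log n$, and fix $\epsilon\in(0,1)$. Then w.h.p. $\mathcal G(n,p,q)$ is globally identifiable if $np\le(1-\epsilon)L^*$, and w.h.p. it is not if $np\ge(1+\epsilon)L^*$.

**Direct Effects.** The first obstructions are rooted at exceptional vertices. A prescribed outcome is affected later, and its transition has constant width.

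> **Theorem 1.6.** Let $q=p$ and $np=\log n+c$ with $c$ fixed. The probability that $n$ is the root of an obstruction, and hence that the direct effect on $n$ is not identifiable, tends to $\exp(-e^{1-c})$.

The closest earlier results concern sets that are connected in two independent undirected random graphs. These were studied by Buldyrev et al. (2010), and rigorously by Molloy (2014) and by Jerrum and Makai (2021). There the transition occurs at constant average degree. Our two layers are dependent, and one of them is the ordered random graph of Barak and Erdős (1984). Pittel and Tungol (2001) determined the size of the largest reachable set in that graph. Our estimates for the directed layer are thinned versions of the same birth-process analysis, and the factor $\log n$ gained by the best root already appears in their work.

One can search for an obstruction by alternately discarding vertices that cannot reach the root and vertices outside its bidirected component (see Drton, 2018). We do not follow this iteration. We show that its output has the same distribution as in a model with independent vertex marks. For the component of a vertex with no further constraint, this is a classical idea (Sellke, 1983; Kempe et al., 2003). Lemma 2.2 extends it to an arbitrary union-closed constraint, using the decomposition behind Gilbert's (1959) recursion for connectivity.

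**Organization.** Section 2 proves a threshold theorem for general $p$ and $q$, and derives Theorem 1.4 and Part 1 of Theorem 1.5. Section 3 treats sparse confounding, and Section 4 proves the limit law. Two calculations are deferred to Appendix A.

## 2 Identifiability Threshold for Random Mixed Graphs

We write
$$L=np,\qquad \ell=\log\log n,\qquad K=\lceil\log^4n\rceil .$$
From now on we assume that $p,q>0$ and that, for some constant $C$,
$$L\le C\log n\qquad\text{and}\qquad n^4p^3q^3\to0. \tag{1}$$
Implied constants may depend on $C$. Define
$$H(s)=\log\frac{e^{ps}-1}{p},\qquad f(s)=L(1-e^{-qs})-H(s),\qquad F=\max_{s\ge n^{1/3}}f(s).$$
Note that $H(s)\ge\log s$, that $H'$ is decreasing, and that
$$1/s\le H'(s)\le p+1/s. \tag{2}$$

Informally, only a fraction $1-e^{-qs}$ of all vertices have a bidirected neighbor in a given set of size $s$. The function $f$ compares the supply of such vertices with the number needed for the root to collect $s$ ancestors.

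**Theorem 2.1.** *Assume (1) and fix $\epsilon>0$.*

1. *If $F\le-\ell-\epsilon$, then w.h.p. $\mathcal G(n,p,q)$ has no obstruction.*
2. *If $F\ge-\ell+\epsilon$ and $nq\ge\ell^2$, then w.h.p. it has an obstruction.*

Both parts rest on the next two lemmas.

Let $V$ be a finite set, and let $B$ be a random graph on $V$ in which each pair $uv$ is an edge independently with probability $r_{uv}$. For $v\notin S$, put
$$h_v(S)=1-\prod_{u\in S}(1-r_{uv}).$$
Give the vertices independent *marks* $U_v$, uniform on $(0,1)$. For $S\subseteq A$, we say that $S$ *absorbs* $A$ if the vertices of $A\setminus S$ can be listed as $v_1,v_2,\dots$ so that
$$U_{v_j}\le h_{v_j}\bigl(S\cup\{v_1,\dots,v_{j-1}\}\bigr)\quad\text{for every }j.$$

**Lemma 2.2.** *Let $y\in V$. Let $\mathcal F$ be a union-closed family of subsets of $V$ that all contain $y$, with $\{y\}\in\mathcal F$. Then the largest member of $\mathcal F$ that is connected in $B$ has the same distribution as the largest member of $\mathcal F$ that is absorbed by $\{y\}$.*

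For $\theta\in(0,1]$, let $G_1,G_2,\dots$ be independent geometric variables on $\{1,2,\dots\}$, where $G_k$ has success probability $\theta(1-(1-p)^k)$. Put
$$T_\theta(a,b)=\sum_{k=a}^{b-1}G_k .$$
The *Gumbel law* has distribution function $\exp(-e^{-x})$.

**Lemma 2.3.** *The following statements hold uniformly for $\theta\in(0,1]$ and integers $K\le b\le2n$.*

1. *For $2\le k\le K$, there is a coupling with the maximum $M_k$ of $k-1$ independent standard exponential variables such that $\theta p\,T_\theta(1,k)=(1+O(n^{-1/2}))M_k+O(n^{-1/2})$.*
2. *If $a\le K$ and $a\to\infty$, then $\theta p\,T_\theta(a,b)-H(b)+\log a\to0$ in probability.*
3. $\Pr\bigl[\theta p\,T_\theta(K,b)\le H(b)-\log K-2/\log n\bigr]\le e^{-\Omega(\log^2n)}$.
4. *The variable $\theta p\,T_\theta(1,b)-H(b)$ converges to the Gumbel law. Uniformly for $x\le0$, the probability that it is at most $x$ is at most $\exp(-(1-o(1))e^{-x})+e^{-\Omega(\log^2n)}$.*

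Lemma 2.3 is proved in Appendix A.1. We begin with Lemma 2.2.

*Proof of Lemma 2.2.* All sets in this proof contain $y$. We consider two random relations $S\preceq A$ on pairs $S\subseteq A$. In the first, every vertex of $A$ is joined to $S$ by a path of $B$ inside $A$. In the second, $S$ absorbs $A$. Both have the following properties.

- (a) $S\preceq S$. If $S\preceq A$ and $S\preceq A'$, then $S\preceq A\cup A'$.
- (b) If $S\preceq A$ and $A\subseteq A'$, then $S\preceq A'$ holds if and only if $A\preceq A'$.
- (c) The event $S\preceq A$ is independent of the collection of events $A\preceq A'$, $A'\supseteq A$.

For the first relation, (a) and (b) follow by joining paths. For the second, they follow by concatenating lists and deleting entries, because $h_v$ is monotone. For (c), the event $S\preceq A$ depends only on the edges inside $A$, or on the marks in $A$. The events $A\preceq A'$ depend only on the other edges, or on the other marks.

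Fix either relation and put $c(S,A)=\Pr[S\preceq A]$. For a union-closed family $\mathcal H$ and $A\in\mathcal H$, let $z_{\mathcal H}(A)$ be the probability that no $A'\in\mathcal H$ with $A'\supsetneq A$ satisfies $A\preceq A'$.

Let $S\in\mathcal H$. By (a), there is a largest $X\in\mathcal H$ with $S\preceq X$. By (a) and (b), $X=A$ exactly when $S\preceq A$ and no larger $A'\in\mathcal H$ satisfies $A\preceq A'$. Hence (c) gives
$$\Pr[X=A]=c(S,A)\,z_{\mathcal H}(A),\qquad \sum_{A\in\mathcal H,\ A\supseteq S}c(S,A)\,z_{\mathcal H}(A)=1. \tag{3}$$

First let $\mathcal H$ consist of all subsets of a set $W$ that contain $y$. For both relations,
$$z_{\mathcal H}(A)=\prod_{v\in W\setminus A}(1-h_v(A)).$$
In particular $z_{\mathcal H}(W)=1$, so (3) expresses $c(S,W)$ through the values $c(S,A)$ with $A\subsetneq W$. By induction on $|W|$, the two relations have the same function $c$.

Now let $\mathcal H=\mathcal F$. Since $c(S,S)=1$, equation (3) expresses $z_{\mathcal F}(S)$ through $c$ and the values $z_{\mathcal F}(A)$ with $A\supsetneq S$. By downward induction, the two relations have the same function $z_{\mathcal F}$. The first identity in (3), with $S=\{y\}$, completes the proof. ∎

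To apply the lemma to $\mathcal G(n,p,q)$, we condition on $D$. The bidirected edges are then independent. We have $r_{uv}=0$ if $u$ and $v$ are adjacent in $D$, and $r_{uv}=q':=q/(1-p)$ otherwise. We take $\mathcal F$ to be the family of $y$-convergent sets. The root $y$ may depend on $D$, and the marks are independent of $D$.

Put $\theta(s)=1-(1-q')^s$. If exactly $j$ members of $S$ are not adjacent to $v$ in $D$, then $h_v(S)=\theta(j)$. For $x\in[0,1]$ and $s\ge1$, the inequality $e^x(1-x)\ge1-x^2$ gives
$$0\le e^{-xs}-(1-x)^s\le sx^2e^{-xs}\le1/s. \tag{4}$$
Also $0\le e^{-qs}-e^{-q's}\le(q'-q)se^{-qs}\le2p$. Therefore
$$\theta(s)=1-e^{-qs}+O(p+1/s). \tag{5}$$

We build convergent sets by scanning. A *scan at level $\theta$* starts from a $y$-convergent set and runs in decreasing order through a list of vertices that are smaller than all its members. A vertex $v$ joins the set if $U_v\le\theta$ and $v$ has a child in the current set. The set remains $y$-convergent. If the relevant edges and marks have not been examined before, the number of steps needed to grow from size $a$ to size $b$ is distributed as $T_\theta(a,b)$. The scan reaches size $b$ if this number is at most the length of the list.

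### 2.1 Below the Threshold

Small obstructions are excluded by counting.

**Lemma 2.4.** *Under (1), w.h.p. there is no obstruction with at most $1/(6npq)$ vertices. In particular, w.h.p. there is none with at most $n^{1/3}$ vertices.*

*Proof.* In an obstruction with $k$ vertices, choose a child for each non-root vertex, and choose a bidirected spanning tree. These use $2(k-1)$ distinct pairs, so $k\ge4$. With $\zeta=npq$, the expected number of obstructions of size $k$ is at most
$$\binom nk(k-1)!\,k^{k-2}(pq)^{k-1}\le n(k\zeta)^{k-1}.$$
When $k+1\le1/(6\zeta)$, the ratio of consecutive bounds is at most $e(k+1)\zeta<1/2$. Their sum is thus at most $2n(4\zeta)^3=128\,n^4p^3q^3\to0$. Finally, $\zeta=o(n^{-1/3})$ by (1). ∎

*Proof of Theorem 2.1, Part 1.* Let $s_0=\lceil n^{1/3}\rceil$ and $s_{i+1}=\lceil(1+\log^{-2}n)s_i\rceil$. There are $O(\log^3n)$ indices with $s_i\le n$, and we consider only these. Put $\theta_i=\theta(s_{i+1})$. Since $e^{-qs_i}-e^{-qs_{i+1}}\le(s_{i+1}-s_i)/s_i$, equation (5) gives
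$$\theta_i=1-e^{-qs_i}+O(\log^{-2}n),\qquad \theta_iL=H(s_i)+f(s_i)+o(1). \tag{6}$$

Let $\mathcal E_i(y)$ be the event that the scan at level $\theta_i$ from $\{y\}$ through $y-1,\dots,1$ reaches size $s_i$. Suppose that $\{y\}$ absorbs a $y$-convergent set $A$ with $s_i\le|A|\le s_{i+1}$. Then all marks in $A\setminus\{y\}$ are at most $\theta_i$. The scan therefore collects all of $A$, and $\mathcal E_i(y)$ occurs. By Lemma 2.2,
$$\Pr\bigl[y\text{ is the root of an obstruction of size at least }n^{1/3}\bigr]\le\Pr\Bigl[\bigcup_i\mathcal E_i(y)\Bigr]. \tag{7}$$

The event $\mathcal E_i(y)$ requires $\theta_ip\,T_{\theta_i}(1,s_i)\le\theta_iL$. By (6), the right side is at most $H(s_i)-\ell-\epsilon/2$ for large $n$. Part 4 of Lemma 2.3 yields
$$\Pr[\mathcal E_i(y)]\le n^{-e^{\epsilon/2}+o(1)}.$$
The sum over all $y$ and $i$ tends to $0$. Lemma 2.4 excludes the smaller obstructions. ∎

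### 2.2 Above the Threshold

We need some facts about the maximum of $f$. They are proved in Appendix A.2.

**Claim 2.5.** *Assume (1), and let $n$ be large.*

1. *If $t\ge n^{1/3}$ and $f(t)\ge-\frac1{12}\log n$, then $L\ge\frac14\log n$, $q=o(n^{-1/3})$, $qt\ge1/(4C)$ and $t\le n$.*
2. *If $F\ge-\frac1{12}\log n$, then every maximizer $s^*$ satisfies $f'(s^*)=0$, $qs^*=O(\ell)$ and $e^{-qs^*}\le1/(nq)+O(1/\log n)$. Moreover, the integers $s=\lfloor s^*\rfloor$ and $s'=s+\lceil s^{2/3}\rceil$ satisfy*
$$\theta(s)L=H(s')+F+o(1). \tag{8}$$

Whenever Part 2 applies, $s$ and $s'$ denote these integers. The next lemma shows that it is enough to collect $s'$ vertices at level $\theta(s)$.

**Lemma 2.6.** *Assume (1) and $F\ge-2\ell$. Fix $D$ such that every vertex meets at most $\log^2n$ directed edges. Fix a set $A\ni y$ of size $s'$, and a set $N\subseteq A$ with $|N|\le K$ and $|N|\,qs\to\infty$. Suppose that*

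- *the marks on $A\setminus\{y\}$ are independent and uniform on $(0,\theta(s))$, and*
- *$r_{uv}=q'$ for all distinct $u\in N\cup(A\setminus\{y\})$ and $v\in A\setminus\{y\}$ that are not adjacent in $D$.*

*Then w.h.p. $N\cup\{y\}$ absorbs $A$.*

*Proof.* Let $A_j=\{v\in A\setminus\{y\}:U_v\le\theta(j)\}$, so that $A_s=A\setminus\{y\}$. We show that w.h.p. the following hold.

- (i) No directed edge joins a vertex of $A_K$ to a vertex of $A_K\cup N$.
- (ii) $|A_j|\ge j+1$ for $|N|\le j<K$.
- (iii) $|A_j|\ge j+1+\log^2n$ for $K\le j\le s$.

These statements imply the lemma. By (i), each $v\in A_{|N|}\setminus N$ has $h_v(N)=\theta(|N|)\ge U_v$, so $A_{|N|}$ is absorbed. Suppose that $A_j$ has been absorbed, and that $v\in A_{j+1}$ has not. At least $j+1$ members of $A_j$ are not adjacent to $v$ in $D$. This follows from (i) and (ii) if $j<K$, and from (iii) otherwise. Hence $h_v(A_j)\ge\theta(j+1)\ge U_v$, and $v$ is absorbed too.

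We now prove (i). By Claim 2.5, $\theta(s)$ is bounded away from $0$. The vertices of $A\setminus\{y\}$ therefore belong to $A_K$ independently with probability $O(qK)$. The expected number of edges that violate (i) is
$$O\bigl(\log^2n\,(qK^2+s'q^2K^2)\bigr)=o(1),$$
because $qs'=O(\ell)$ and $q=o(n^{-1/3})$.

For (ii) and (iii), note that $|A_j|$ is binomial with mean $m_j=(s'-1)\theta(j)/\theta(s)$. We use the Chernoff bound
$$\Pr[|A_j|\le t]\le\exp\bigl(-(m-t)^2/(2m)\bigr)\qquad\text{for }0\le t<m\le m_j .$$
The function $\theta$ is concave and vanishes at $0$. For $s/2\le j\le s$, this gives
$$m_j\ge j(s'-1)/s\ge j+s^{2/3}/3,$$
so (iii) fails at $j$ with probability $e^{-\Omega(s^{1/3})}$. For $j\le s/2$, concavity gives
$$m_j\ge 2j\,\frac{\theta(s/2)}{\theta(s)}\ge\frac{2j}{1+e^{-qs/2}}\ge(1+\eta)j,$$
where $\eta>0$ depends only on $C$. For $K\le j\le s/2$, statement (iii) thus fails at $j$ with probability $e^{-\Omega(j)}$. A union bound proves (iii).

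For $j<K$ we also have $\theta(j)\ge qj/2$. Hence $m_j\ge\lambda j$, where $\lambda=\max(1+\eta,qs/2)$. Statement (ii) fails with probability at most $\sum_{j\ge|N|}e^{-\Omega(\lambda j)}$, which tends to $0$ because $\lambda|N|\to\infty$. ∎

By (1) and the Chernoff bound, the degree condition in Lemma 2.6 holds w.h.p. In each application, the choice of $A$ and $N$ uses the marks only through the indicators of the events $U_v\le\theta(s)$. Conditioning on these indicators leaves the marks on $A\setminus\{y\}$ with the distribution that the lemma requires.

*Proof of Theorem 2.1, Part 2.* Write $\theta=\theta(s)$. Since $nq\ge\ell^2$, Claim 2.5 and (5) give
$$1-\theta=O(\ell^{-2})\qquad\text{and}\qquad qs\to\infty. \tag{9}$$
Put
$$k=\lceil e^{-\epsilon/2}\log^2n\rceil,\qquad m=\lceil\ell/p\rceil,\qquad \gamma=\tfrac12(1-e^{-\epsilon/2}),\qquad R=\lfloor n^{1-\gamma}\rfloor .$$
We call the $R$ largest vertices *candidates*, and the next $m$ vertices the *window*. Note that $R+m=o(n)$.

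We first use $D$ alone to find a root with many ancestors in the window. Take the candidates one at a time. From each, run a scan at level $1$ through the window vertices that have not joined an earlier trial. Stop with success if the set reaches size $k$.

A trial examines only pairs whose larger endpoint is in its own set, so no pair is examined twice. At least $m-Rk$ vertices are available to each trial, and $p(m-Rk)=\ell+o(1)$. By Part 1 of Lemma 2.3, each trial succeeds, conditionally on the past, with probability at least
$$\Pr[M_k\le\ell-o(1)]=\Bigl(1-\frac{1+o(1)}{\log n}\Bigr)^{k-1}=n^{-1+2\gamma+o(1)}.$$
Thus w.h.p. some trial succeeds. Let $y$ be the first successful candidate, and let $S$ be its set.

We next show that most of $S$ survives at level $\theta$. Whenever a vertex joins a trial, link it to one of its children in the current set, chosen uniformly. By symmetry, the chosen child is uniform on the current set, independently of the joining times and of the earlier links. The links in $S$ therefore form a random recursive tree with root $y$. Its $i$-th vertex has expected depth $\sum_{j<i}1/j\le1+\log k$.

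Let $S_0$ consist of the vertices of $S$ whose path to $y$ in this tree has all marks at most $\theta$, ignoring the mark of $y$. This set is $y$-convergent. By (9),
$$\mathbb E|S\setminus S_0|\le(1-\theta)k(1+\log k)=o(k).$$
Hence $|S_0|=(1-o(1))k$ w.h.p.

Finally, scan at level $\theta$ from $S_0$ through the $n-R-m$ vertices below the window. Their outgoing edges and marks have not been examined. By Part 2 of Lemma 2.3, w.h.p.
$$\theta p\,T_\theta(|S_0|,s')=H(s')-2\ell+\epsilon/2+o(1).$$
On the other hand, (8) and the assumption on $F$ give
$$\theta p(n-R-m)\ge\theta L-\ell-o(1)\ge H(s')-2\ell+\epsilon-o(1).$$
So w.h.p. the scan reaches a $y$-convergent set $A$ of size $s'$. By (9) and Lemma 2.6 with $N=\{y\}$, the set $\{y\}$ absorbs $A$ w.h.p. Since $y$ is a function of $D$, Lemma 2.2 shows that w.h.p. $y$ is the root of an obstruction. ∎

### 2.3 Closed Forms for the Threshold

The existence of an obstruction is monotone in $p$ and $q$. To see this, give each pair a uniform variable $\xi\in(0,1)$, and make it a directed edge if $\xi\le p$ and a bidirected edge if $\xi>1-q$. It therefore suffices to treat $L=L^*\pm\epsilon$. For these values, (1) and $nq\ge\ell^2$ hold in both proofs below.

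*Proof of Theorem 1.4.* Let $q=\kappa p$ and $L=\log n+O(\ell)$. With $x=pt$,
$$f(t)=L+\log p-Le^{-\kappa x}-\log(e^x-1).$$
The minimum of $Le^{-\kappa x}+x$ is $(1+\log(\kappa L))/\kappa$, attained at $x=\log(\kappa L)/\kappa$. At this point $f=O(\ell)$, so Claim 2.5 applies and gives $ps^*\to\infty$. Thus $\log(e^x-1)=x+o(1)$ both at this point and at $x=ps^*$. Since $\log p=\ell-\log n+o(1)$, we obtain
$$F=L-\log n+\Bigl(1-\frac1\kappa\Bigr)\ell-\frac{1+\log\kappa}{\kappa}+o(1). \tag{10}$$
So $F+\ell=L-L^*+o(1)$, and the result follows from Theorems 1.3 and 2.1. ∎

*Proof of Theorem 1.5, Part 1.* Here $f(\ell/q)=O(\ell)$, so Claim 2.5 applies. It shows that $x=qs^*$ tends to infinity and is $O(\ell)$. In particular, $ps^*\to0$. By (2), the equation $f'(s^*)=0$ becomes $Lxe^{-x}=1+o(1)$. Hence $x=(1+o(1))\ell$ and $Le^{-x}=o(1)$. Therefore
$$F=L-\log s^*+o(1)=L-\beta\log n-\log\ell+o(1).$$
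Again $F+\ell=L-L^*+o(1)$, and Theorems 1.3 and 2.1 apply. ∎

## 3 Upper and Lower Bounds on the Threshold for Sparse Confounding

When $nq$ is bounded, a root chosen from $D$ alone has no bidirected edge with constant probability. We therefore choose the root by its bidirected degree. This costs an additive term of order $\ell$ in $F$, which is why Part 2 of Theorem 1.5 is less precise than Part 1.

**Theorem 3.1.** *Assume (1). If $F\to\infty$, then w.h.p. $\mathcal G(n,p,q)$ has an obstruction.*

*Proof.* By Theorem 2.1, we may assume that $nq<\ell^2$. Claim 2.5 then gives $nq\ge1/(4C)$ and $s=\Omega(n/\ell^2)$. Generate the bidirected edges by taking a random graph $B'$ with edge probability $q'$, independent of $D$, and deleting the pairs that carry a directed edge.

Let $R=\lfloor\sqrt n\rfloor$ and $k=\lceil\ell^3\rceil$. Each of the $R$ largest vertices independently has at least $k$ neighbors in $B'$ among $[n-R]$, with probability at least $e^{-O(k\log k)}=n^{-o(1)}$. So w.h.p. such a vertex exists. Let $y$ be the largest one, and let $N'$ be a uniformly chosen set of $k$ of these neighbors. Given $y$, the set $N'$ is a uniform $k$-subset of $[n-R]$, independent of $D$ and of the marks.

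Scan at level $\theta(s)$ from $\{y\}$ through $[n-R]$. By (8),
$$\theta(s)p(n-R)-H(s')=F+o(1)\to\infty.$$
By Part 4 of Lemma 2.3, w.h.p. the scan reaches a set $A$ of size $s'$. Put $N=N'\cap A$. Its size is hypergeometric with mean $\Omega(\ell)$, so $|N|\to\infty$ in probability. Since $kp\to0$, w.h.p. no member of $N'$ is a parent of $y$. In that case every member of $N$ is a bidirected neighbor of $y$.

Now condition on $D$ and on the status in $B'$ of all pairs that meet the $R$ largest vertices. Apply Lemma 2.2 with $V=[n-R]\cup\{y\}$. Here $r_{yv}$ equals $1$ if $y\leftrightarrow v$ and $0$ otherwise, and the other probabilities are as before. W.h.p. the set $\{y\}$ absorbs $N\cup\{y\}$, which in turn absorbs $A$ by Lemma 2.6. Hence w.h.p. $y$ is the root of an obstruction. ∎

*Proof of Theorem 1.5, Part 2.* By monotonicity, take $L=(1\pm\epsilon)L^*$. Then (1) holds. Uniformly for $\sigma$ bounded away from $0$,
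$$f(\sigma n)=L(1-e^{-b\sigma}-\sigma)-\log n+O(\ell).$$
The maximum of $1-e^{-b\sigma}-\sigma$ is $(b-1-\log b)/b$, attained at $\sigma=(\log b)/b$.

For $L=(1+\epsilon)L^*$, this gives $F\ge\epsilon\log n-O(\ell)$, and Theorem 3.1 applies. For $L=(1-\epsilon)L^*$, either $F<-\frac1{12}\log n$, or Claim 2.5 shows that $s^*/n$ is bounded away from $0$. In the second case $F\le-\epsilon\log n+O(\ell)$. In both cases, Part 1 of Theorem 2.1 applies. ∎

## 4 The Probability That a Direct Effect Is Identifiable

Theorem 1.6 follows from the next result, because (10) with $\kappa=1$ gives $F=c-1+o(1)$.

**Theorem 4.1.** *Assume (1) and $nq\ge\ell^2$. Then $n$ is the root of an obstruction with probability $\exp(-e^{-F})+o(1)$.*

*Proof.* If $F\le-\ell-1$, both quantities tend to $0$, by Theorem 2.1. So assume that $F\ge-\ell-1$.

For the lower bound, scan at level $\theta(s)$ from $\{n\}$ through all other vertices. By (8) and Part 4 of Lemma 2.3, the scan reaches a set $A$ of size $s'$ with probability $\exp(-e^{-F})+o(1)$. As in (9), we have $qs\to\infty$. By Lemma 2.6 with $N=\{n\}$, the probability that $A$ is reached but not absorbed is $o(1)$. Lemma 2.2 now gives the lower bound.

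For the upper bound, we may assume that $F\le\ell$, since otherwise $\exp(-e^{-F})=1-o(1)$. By Lemma 2.4 and (7), it suffices to bound the probability of $\bigcup_i\mathcal E_i(n)$. By (6) and Part 4 of Lemma 2.3, the indices with $f(s_i)<-2\ell$ contribute $o(1)$ in total. For every other index, (2) and Claim 2.5 give
$$3\ell\ge f(s_i+1/q)-f(s_i)\ge(1-e^{-1})Le^{-qs_i}-\frac{L}{nq}-4C.$$
Together with (6), this shows that $1-\theta_i=O(\ell^{-2})$.

Fix $\epsilon>0$. Let $\tau$ be the number of steps that the scan at level $1$ from $\{n\}$ needs to reach size $K$, with the list extended by fictitious vertices if necessary. By Part 1 of Lemma 2.3,
$$\Pr[p\tau\le\log K+F+\epsilon]=\exp(-e^{-F-\epsilon})+o(1). \tag{11}$$

Suppose that $p\tau>\log K+F+\epsilon$. After $\tau$ steps, the scan at level $\theta_i$ has at most $K$ members. Given the past, the further time that it needs to reach size $s_i$ stochastically dominates $T_{\theta_i}(K,s_i)$. By Part 3 of Lemma 2.3, outside an event of probability $e^{-\Omega(\log^2n)}$, the event $\mathcal E_i(n)$ requires
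$$\theta_iL\ge\theta_i(\log K+F+\epsilon)+H(s_i)-\log K-o(1).$$
We have $(1-\theta_i)(\log K+|F|+\epsilon)=O(1/\ell)$. So by (6) this inequality says that $f(s_i)\ge F+\epsilon-o(1)$, which contradicts the definition of $F$.

There are only $O(\log^3n)$ indices, so the union has probability at most the right side of (11) plus $o(1)$. Letting $\epsilon\to0$ completes the proof. ∎

## A Deferred Proofs

### A.1 Proof of Lemma 2.3

Put $\pi_j=1-(1-p)^j$.

For Part 1, let $E_1,E_2,\dots$ be independent standard exponential variables. We may take $G_j=\lceil E_j/\lambda_j\rceil$, where $\lambda_j=-\log(1-\theta\pi_j)$. For $j<K$, we have $\lambda_j=\theta pj(1+O(pK))$. Hence
$$\theta p\,T_\theta(1,k)=(1+O(pK))\sum_{j<k}E_j/j+O(pK).$$
The spacings between the order statistics of $k-1$ exponential variables are independent exponentials with rates $k-1,\dots,1$. So the sum is distributed as $M_k$. Also $pK=O(n^{-1/2})$.

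For Parts 2 and 3, inequality (4) gives
$$0\le\pi_j-(1-e^{-pj})\le jp^2e^{-pj}\le p(1-e^{-pj}).$$
Thus $\theta p\,\mathbb EG_j=p/\pi_j=(1+O(p))H'(j)$. We compare the sum with an integral, using (2) and the estimates $H(b)=O(\log n)$ and $H(a)=\log a+O(pa)$. For $a\le K$, this gives
$$\theta p\,\mathbb ET_\theta(a,b)=H(b)-\log a+O(1/a).$$
Moreover,
$$\sum_{j=a}^{b-1}\mathbb E(\theta pG_j)^2\le2\sum_{j=a}^{b-1}(p+1/j)^2=O(1/a).$$
Part 2 follows from Chebyshev's inequality.

For independent nonnegative variables $X_j$, the inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ yields the standard bound
$$\Pr\Bigl[\sum_jX_j\le\sum_j\mathbb EX_j-u\Bigr]\le\exp\Bigl(-\frac{u^2}{2\sum_j\mathbb EX_j^2}\Bigr).$$
Taking $a=K$ and $u=1/\log n$ proves Part 3.

For Part 4, write $T_\theta(1,b)=T_\theta(1,K)+T_\theta(K,b)$. We have
$$\Pr[M_K\le\log K+x]=\bigl(\max\{0,1-e^{-x}/K\}\bigr)^{K-1}.$$
This tends to $\exp(-e^{-x})$, so Parts 1 and 2 give the Gumbel limit. It is also at most $\exp(-(1-1/K)e^{-x})$. Let $x\le0$. Outside the event in Part 3, the inequality $\theta p\,T_\theta(1,b)\le H(b)+x$ forces $M_K\le\log K+x+3/\log n$, by Part 1. The tail bound follows. ∎

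### A.2 Proof of Claim 2.5

For Part 1, the bound $H(t)\ge\frac13\log n$ gives $L(1-e^{-qt})\ge\frac14\log n$. Hence $L\ge\frac14\log n$ and $qt\ge1-e^{-qt}\ge1/(4C)$. By (1), $Lq=o(n^{-1/3})$, so $q=o(n^{-1/3})$. If $t>n$, then $H(t)\ge L+\log(1/(2p))$. This would give $f(t)\le-(1-o(1))\log n$, a contradiction.

For Part 2, we have $qs^*\ge1/(4C)$ while $qn^{1/3}\to0$. So $s^*>n^{1/3}$, and $f'(s^*)=0$. By (2),
$$1/s^*\le Lqe^{-qs^*}\le p+1/s^*.$$
The left inequality says that $qs^*e^{-qs^*}\ge1/L$, which gives $qs^*=O(\ell)$. The right inequality gives
$$e^{-qs^*}\le\frac1{nq}+\frac1{Lqs^*}=\frac1{nq}+O\Bigl(\frac1{\log n}\Bigr).$$

Finally, (5) and $Lq\to0$ give $\theta(s)L=L(1-e^{-qs^*})+o(1)$. By (2),
$$|H(s')-H(s^*)|\le2s^{2/3}(p+1/s)=o(1).$$
Together these prove (8). ∎
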